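\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\om{\omega}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\sP{\mathsf{P}}
\def\sQ{\mathsf{Q}}
\def\cB{\mathcal{B}}
\def\cO{\mathcal{O}}
\def\tr{\operatorname{tr}}
\def\supp{\operatorname{supp}}

\title{Saturation of operator Krylov complexity\\ for random Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the late time saturation value of the Krylov complexity of an
observable, for random Hamiltonians of large dimension $D$. The evolution of the
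observable is a hopping problem on a chain with $K=D^2-D+1$ sites, and the
complexity is the mean position on this chain. It has been conjectured that the
complexity saturates at $K/2$ when the energy levels repel, and that Poisson level
statistics lower this value by localizing the motion on the chain. We prove that
the saturation value is $(\kappa+o(1))K$, and we express $\kappa$ through an
extremal problem for band-limited functions sampled on a Poisson process. The
constant depends on the density of states and on the distribution of the matrix
elements, but not on the level statistics. Both conjectures fail in this setting.
For the Gaussian orthogonal and unitary ensembles and any bounded traceless
observable the constants satisfy $\kappa_1<\kappa_2<1/2$, and they do not change
when the levels are replaced by independent ones.
\end{abstract}

%=====================================================================
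\section{Introduction}

Krylov complexity measures how far an observable spreads under the Heisenberg
evolution. It was introduced in \cite{Parker}, and it is now widely used in the
study of quantum chaos, of many-body dynamics and of black holes
\cite{NandyReview,RSSSReview}. The Lanczos algorithm turns the commutator with the
Hamiltonian into a nearest neighbor hopping operator on a chain. The observable
starts at the first site, and the complexity is its mean position. If the Hilbert
space has dimension $D$, the chain has generically $K=D^2-D+1$ sites, and the
complexity stops growing at late times \cite{Barbon,RSSS1}. Our subject is its
long time average, called the saturation value.

The prevailing picture of saturation is due to Rabinovici, S\'anchez-Garrido, Shir
and Sonner, and it consists of two conjectures. The first says that in a chaotic
system a typical traceless observable spreads uniformly over the chain, so that
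the complexity saturates at $K/2$ \cite{RSSS1,RSSS3}. This remains a working
hypothesis in recent studies such as \cite{Das}. The second, known as Krylov
localization, says that Poisson statistics of the energy levels make the hopping
amplitudes more disordered, and that the resulting localization lowers the
saturation value \cite{RSSS2,RSSS3}. If so, the saturation value would distinguish
integrable from chaotic spectra.

The evidence is numerical and mixed. The simulations of spin chains in
\cite{RSSS2,RSSS3} support the picture, although \cite{RSSS3} also finds a
dependence on the observable and on the symmetry class. Espa\~nol and Wisniacki
\cite{EW} report that the correlation with the level statistics can have either
sign, and that it is not visible for a random observable. The one exact result
that we know concerns an observable with constant matrix elements in the energy
basis, which gives $K/2$ for every spectrum \cite{RSSS3}. To our knowledge, even
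the existence of a limiting fraction of $K$ was open for the Gaussian ensembles.

In this paper we find the limit for a class of random Hamiltonians that contains
the Gaussian orthogonal and unitary ensembles (GOE and GUE), as well as
Hamiltonians with independent levels. The matrix elements of the observable have
the form postulated by the eigenstate thermalization hypothesis, with an
arbitrary distribution of the fluctuations. The main result, Theorem
\ref{thm:main}, gives the late time profile on the chain and the saturation value.
The level statistics do not appear in it, which disproves the second conjecture
for these ensembles. Theorem \ref{thm:half} disproves the first: any fluctuation
of the moduli of the matrix elements about a flat envelope brings the fraction
strictly below $1/2$.

The analysis has two parts. The first shows that the frequencies of the chain,
which are the differences of the levels, form locally a Poisson process whether or
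not the levels repel. This was argued heuristically and simulated for the GUE in
\cite{Naves}, and the analogue for tensor products of random unitary matrices is
proved in \cite{Tkocz}. The second part is the core of the proof. It describes
polynomials of degree proportional to $K$ that are orthogonal on such irregular
nodes, with rough weights. The zeros of discrete orthogonal polynomials are
governed by the constrained energy problem of Rakhmanov \cite{Rakhmanov,DS},
which Kuijlaars applied to the Lanczos method \cite{Kuijlaars}. That description
is too coarse for us, because it does not see the weights. The local asymptotics
in \cite{BKMM} require regularly spaced nodes and analytic weights, and the
Paley--Wiener limits in \cite{LL,Huang} concern measures with a continuous
density. We construct polynomials that agree with a band-limited function at all
the nodes, up to an exponentially small error. This yields an inequality, and a
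count of dimensions in the spirit of Landau \cite{Landau} turns it into an
equality.

We proceed as follows. Section \ref{sect:form} defines the complexity and the
random model. In section \ref{sect:dec} we express the saturation value in terms
of the eigenvectors of the chain and find the local statistics of its
frequencies. The limit $D\to\infty$ is in section \ref{sect:limit}, and we
compare it with the two conjectures in section \ref{sect:cons}. The general
theorem on orthogonal polynomials behind the limit is stated and proved in section
\ref{sect:local}. Section \ref{sect:sum} is a summary, and the appendices verify
our assumptions for the Gaussian ensembles.

%=====================================================================
\section{Formulation of the problem}
\label{sect:form}

We define the saturation value in section \ref{sect:setup}, state the assumptions
in section \ref{sect:model}, and give examples in section \ref{sect:ex}.

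\subsection{Setup}
\label{sect:setup}
Let $H$ and $\cO$ be Hermitian $D\times D$ matrices, the Hamiltonian and the
observable. We denote by $E_1,\ldots,E_D$ the eigenvalues of $H$, called levels,
and by $\cO_{ab}$ the entries of $\cO$ in a corresponding orthonormal eigenbasis.
The Liouvillian $\mathcal L=[H,\,\cdot\,]$ is self-adjoint for the
Hilbert--Schmidt inner product. Gram--Schmidt orthonormalization of
$\cO,\mathcal L\cO,\mathcal L^2\cO,\ldots$ produces the Krylov basis
$\cO_0,\ldots,\cO_{K-1}$, in which $\mathcal L$ is tridiagonal. The Krylov
complexity at time $t$ is $\sum_n n\,|\langle\cO_n,e^{it\mathcal L}\cO_0\rangle|^2$.
The late time profile and the saturation value are
\begin{equation}
Q_n=\lim_{T\to\infty}\frac1T\int_0^T
\big|\langle\cO_n,e^{it\mathcal L}\cO_0\rangle\big|^2dt,
\qquad \overline C=\sum_{n=0}^{K-1}n\,Q_n .
\end{equation}

\subsection{The random model}
\label{sect:model}
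The levels are labeled in random order, and have a symmetric joint probability
density. We write $p_k$ for the density of $(E_1,\ldots,E_k)$. The density of
states $\rho$ is a bounded probability density, which is continuous in a bounded
open interval $I$ and vanishes outside it. We make two assumptions, as
$D\to\infty$.

\medskip\noindent
{\bf (A1) Levels.} For every $k\ge1$ and every compact interval $J\subset I$, we
have $\sup_{J^k}p_k\le D^{o(1)}$, and
\[
p_k(E_1,\ldots,E_k)-\rho(E_1)\cdots\rho(E_k)\to0
\]
uniformly on the part of $J^k$ where $|E_a-E_b|\ge D^{-1/2}$ for all $a\ne b$.
Moreover, $\PP(\max_a|E_a|\le B)\to1$ for some constant $B$.

\medskip\noindent
{\bf (A2) Matrix elements.} We have
\begin{equation}
D\,|\cO_{ab}|^2=F(E_a,E_b)\,\xi_{ab},\qquad a\ne b,
\end{equation}
where the envelope $F$ is a fixed positive, bounded, continuous and symmetric
function. The symmetric array of positive random variables $\xi_{ab}$ is
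independent of the levels, and its law is invariant under permutations of
$\{1,\ldots,D\}$. There is a probability law $\nu$ on $(0,\infty)$, with mean
one, such that $(\xi_{12},\xi_{34},\ldots,\xi_{2k-1,2k})$ converges in
distribution to $\nu^{\otimes k}$ for every $k$, and $\EE\,\xi_{12}\to1$.
Finally, $D^{-1}\sum_a|\cO_{aa}|^2$ is positive and tends to zero in probability.

\medskip
Assumption (A1) allows essentially arbitrary correlations on the scale $1/D$ of
the level spacing. Assumption (A2) holds in particular when the $\xi_{ab}$ with
$a<b$ are independent with law $\nu$ and the diagonal is small.

\subsection{Examples}
\label{sect:ex}
Independent levels with density $\rho$ satisfy (A1), and have Poisson statistics.
We show in appendix \ref{ap:levels} that (A1) holds for the GUE, and for the GOE
in even dimension, with the semicircle density $\rho(E)=\sqrt{4-E^2}/(2\pi)$.
We always take $D$ even for the GOE.

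Suppose next that the eigenvectors of $H$ are the columns of a Haar orthogonal
($\beta=1$) or Haar unitary ($\beta=2$) matrix, independent of the levels. This
is so for the GOE and the GUE. Let $\cO$ be any deterministic observable, real if
$\beta=1$, such that
\begin{equation}
\tr\cO=0,\qquad \tr\cO^2=D,\qquad \|\cO\|=O(1).
\label{eq:obs}
\end{equation}
We show in appendix \ref{ap:elements} that (A2) holds with $F=1$ and with the
Porter--Thomas law $\nu^{(\beta)}$, which is the Gamma law of shape $\beta/2$ and
mean one.

%=====================================================================
\section{Spectral decomposition and local statistics}
\label{sect:dec}

We show in section \ref{sect:eig} that the saturation value is determined by the
way the eigenvectors of the chain distribute their mass. Then we describe in
section \ref{sect:poisson} the frequencies of the chain on the scale of their
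spacing.

\subsection{The eigenvectors of the chain}
\label{sect:eig}
The differences $E_a-E_b$ with $a\ne b$ are almost surely distinct and non-zero.
We give them the weights $D|\cO_{ab}|^2$, and add the frequency $0$ with weight
$D\sum_a|\cO_{aa}|^2$. This defines $K=D^2-D+1$ distinct frequencies $\om_j$ with
weights $w_j>0$. We let $W=\sum_jw_j$. For any polynomial $P$, the squared norm of
$P(\mathcal L)\cO$ is $D^{-1}$ times
\[
\|P\|_w^2=\sum_{j=1}^Kw_j|P(\om_j)|^2 .
\]
Hence the Krylov basis corresponds to the orthonormal polynomials $P_n$ for this
norm, and the normalized eigenvector of the chain at frequency $\om_j$ has
components $\sqrt{w_j}P_n(\om_j)$. Its mass on the first $n$ sites is
\begin{equation}
\ell_n(j)=w_j\sum_{m<n}P_m(\om_j)^2=\max_{\deg P<n}\frac{w_j|P(\om_j)|^2}{\|P\|_w^2}.
\label{eq:ell}
\end{equation}
These numbers are the diagonal entries of the orthogonal projection on the
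polynomials of degree less than $n$. Thus,
\begin{equation}
0\le\ell_n(j)\le\ell_{n+1}(j)\le1,\qquad \sum_{j=1}^K\ell_n(j)=n .
\label{eq:trace}
\end{equation}
The initial operator has squared overlap $w_j/W$ with the $j$-th eigenvector, and
the time average removes the interference between different frequencies. We get
\begin{equation}
\sum_{m\ge n}Q_m=\frac1W\sum_{j=1}^Kw_j\big[1-\ell_n(j)\big],
\qquad \overline C=\sum_{n=1}^{K-1}\sum_{m\ge n}Q_m .
\label{eq:Cbar}
\end{equation}
For equal weights, \eqref{eq:trace} gives $\overline C=(K-1)/2$, as in
\cite{RSSS3}. In general we must find how $\ell_n(j)$ is correlated with $w_j$.

\subsection{The Poisson limit of the frequencies}
\label{sect:poisson}
For $\om\in\RR$ we define the measure $m_\om$ on $(0,\infty)$ by
\begin{equation}
\int h\,dm_\om=\iint h\big(F(E+\om,E)\,\xi\big)\,\rho(E+\om)\rho(E)\,dE\,\nu(d\xi).
\label{eq:m}
\end{equation}
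We write $m_\om=q(\om)\nu_\om$, where $q(\om)=\int\rho(E+\om)\rho(E)\,dE$ is a
continuous probability density with compact support, and $\nu_\om$ is a
probability law. If $F=1$, then $\nu_\om=\nu$. The mean weight is
$\overline w=\iint w\,m_\om(dw)\,d\om$.

A configuration is a point measure on $\RR\times(0,\infty)$, with points $(u,w)$,
that is finite on every strip $|u|\le L$. Configurations converge if the integrals
of all bounded continuous functions supported in a strip converge. A function of a
configuration is local if it depends only on the points in some strip. The
configuration seen from the $j$-th frequency, and its empirical law, are
\begin{equation}
\Xi_j=\sum_{l\ne j}\delta_{(K(\om_l-\om_j),\,w_l)},
\qquad \sP_K=\frac1K\sum_{j=1}^K\delta_{(\om_j,w_j,\Xi_j)} .
\label{eq:PK}
\end{equation}
We denote by $\sP$ the law of the following triple $(\om,w,\Xi)$. The frequency
$\om$ has density $q$. Given $\om$, the weight $w$ has law $\nu_\om$, and $\Xi$ is
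an independent Poisson process with intensity $q(\om)\,du\,\nu_\om(dw)$.

\begin{proposition}
\label{prop:poisson}
Under assumptions (A1) and (A2), $\sP_K\to\sP$ weakly and $W/K\to\overline w$,
both in probability.
\end{proposition}

\begin{proof}
Let $\Xi(\om)=\sum_l\delta_{(K(\om_l-\om),w_l)}$. For a compact interval
$J\subset I$, let $\Xi^J(\om)$ be the part of $\Xi(\om)$ due to the pairs
$a\ne b$ with $E_a,E_b\in J$. We define $m^J_\om$ by restricting both levels in
\eqref{eq:m} to $J$.

\emph{Step 1.} Fix non-zero $\om,\om'$ with $|\om|\ne|\om'|$. A joint factorial
moment of $\Xi^J(\om)$ and $\Xi^J(\om')$ has the form
\[
\EE\sum\ \prod_{i=1}^k h_i\big(K(E_{a_i}-E_{b_i}-\om^{(i)}),\,
F(E_{a_i},E_{b_i})\xi_{a_ib_i}\big)\,1_J(E_{a_i})1_J(E_{b_i}).
\]
Here $\om^{(i)}\in\{\om,\om'\}$, the $h_i$ are bounded, continuous and supported
in a strip, and the sum is over $k$ distinct ordered pairs $(a_i,b_i)$ with
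$a_i\ne b_i$. We view the pairs as the edges of a graph with $v$ vertices and $c$
components. Each edge of a spanning forest confines a difference of levels to an
interval of length $O(1/K)$. By (A1), the graphs of a given shape contribute at
most
\[
D^{v+o(1)}K^{-(v-c)}=D^{2c-v+o(1)} .
\]
This tends to zero unless every component has two vertices. The pairs $(a,b)$ and
$(b,a)$ cannot both contribute for large $D$, because
$\om^{(i)}+\om^{(i')}\ne0$. Thus only the $(1+o(1))K^k$ terms with $2k$ distinct
indices remain.

In these terms we substitute $E_{a_i}=E_{b_i}+\om^{(i)}+u_i/K$, with Jacobian
$K^{-k}$. The values of $(E_{b_1},\ldots,E_{b_k})$ for which two of the $2k$
levels are closer than $D^{-1/2}$ form a set of measure $O(D^{-1/2})$, which
contributes $D^{-1/2+o(1)}$. On the complement we use (A1), (A2) and dominated
convergence, and obtain the limit $\prod_i\iint h_i\,du\,dm^J_{\om^{(i)}}$. By the
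method of moments, $\Xi^J(\om)$ and $\Xi^J(\om')$ converge jointly to independent
Poisson processes with intensities $du\,dm^J_\om$ and $du\,dm^J_{\om'}$.

\emph{Step 2.} Let $\phi$ be continuous with compact support, and let $\Phi$ be
bounded, continuous and local. By step 1, the mean of
$\int\phi(\om)\Phi(\Xi^J(\om))\,d\om$ converges and its variance tends to zero.
The set of $\om$ for which $\Xi(\om)$ and $\Xi^J(\om)$ differ in the strip
$|u|\le L$ has expected measure at most $4L\,\PP(E_1\notin J)+o(1)$. Letting $J$
increase to $I$, we conclude that in probability
\begin{equation}
\int\phi(\om)\,\Phi(\Xi(\om))\,d\om\to\int\phi(\om)\,\EE_\om\Phi\,d\om,
\label{eq:LLN}
\end{equation}
where $\EE_\om$ refers to the Poisson process with intensity $du\,dm_\om$.

\emph{Step 3.} Let $0\le\phi\le1$, let $\Psi(w,\Xi)\in[0,1]$ be continuous and
local, and let $\chi\ge0$ be continuous, with compact support and integral one.
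Then
\[
\sP_K(\phi\Psi)=\int\phi(\om)\sum_j\chi\big(K(\om_j-\om)\big)\Psi(w_j,\Xi_j)\,d\om+o(1).
\]
The sum is a continuous local function of $\Xi(\om)$. We truncate it at a large
level, apply \eqref{eq:LLN}, and remove the truncation by monotone convergence.
Mecke's formula \cite[Chapter 4]{LP} identifies the resulting lower bound:
$\sP_K(\phi\Psi)\ge\sP(\phi\Psi)-o(1)$ in probability. The case $\Psi=1$ shows
that the frequency marginals converge, since they all have mass one. Using the
bound for both $\Psi$ and $1-\Psi$, we then get
$\sP_K(\phi\Psi)\to\sP(\phi\Psi)$. These functions determine weak convergence.

Finally, the variables $\xi_{12}$ are uniformly integrable by (A2), $F$ is
bounded, and the zero frequency has weight $o(K)$. Therefore the weak convergence
implies that $W/K\to\overline w$.
\end{proof}

%=====================================================================
\section{The asymptotic limit}
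\label{sect:limit}

The mass \eqref{eq:ell} is defined by a global extremal problem, so Proposition
\ref{prop:poisson} does not determine it directly. It turns out that the distant
frequencies act through a single number, the filling fraction of section
\ref{sect:fill}. The nearby ones act through the local problem of section
\ref{sect:PW}. We combine the two in section \ref{sect:main}.

\subsection{The filling fraction}
\label{sect:fill}
Let $x\in(0,1)$ be the scaled position $n/K$ on the chain. Following
\cite{Rakhmanov,DS}, we denote by $\sigma_x$ the minimizer of
\begin{equation}
-\iint\log|\om-\om'|\,\sigma(\om)\sigma(\om')\,d\om\,d\om'
\quad\mbox{subject to}\quad 0\le\sigma\le q,\quad\int\sigma=x .
\label{eq:energy}
\end{equation}
It exists and is unique, because the constraint set is convex and weakly compact
in $L^2$, and the energy is weakly continuous and strictly convex on it. The
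filling fraction is
\begin{equation}
\alpha_x(\om)=\frac{\sigma_x(\om)}{q(\om)}\in[0,1],
\qquad \int q(\om)\,\alpha_x(\om)\,d\om=x .
\label{eq:alpha}
\end{equation}
It depends only on $\rho$. We show in Lemma \ref{lem:var} that it is positive at
almost every $\om$ with $q(\om)>0$.

For the semicircle density the filling fraction is explicit. Let $Z,Z'$ be
independent and uniform in the complex disk of radius $2$, so that $q$ is the
density of $\operatorname{Re}(Z-Z')$. Define $r(x)$ by $\PP(|Z-Z'|>r(x))=x$. Then
\begin{equation}
\sigma_x(\om)=\int_0^x\frac{1_{\{|\om|<r(y)\}}}{\pi\sqrt{r(y)^2-\om^2}}\,dy .
\label{eq:semi}
\end{equation}
Indeed, by rotation invariance the same integral over $(0,1)$ equals $q$, so
$q-\sigma_x$ is non-negative and supported in $[-r(x),r(x)]$. The integral of
$\log|\zeta-\om|$ against the arcsine law on $[-r,r]$ attains its minimum over
$\zeta\in\CC$ at every point of $[-r,r]$. Hence \eqref{eq:semi} satisfies the
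criterion in Lemma \ref{lem:var}. Such superpositions of arcsine laws are familiar
from the study of Lanczos coefficients \cite{BMW}. The position where
$r(x)=|\om|$ is the turning point of the frequency $\om$, beyond which
$\alpha_x(\om)=1$.

\subsection{The local problem}
\label{sect:PW}
For $\alpha\ge0$, let $\cB_\alpha$ be the space of band-limited functions
\[
f(u)=\int\widehat f(y)\,e^{2\pi iyu}\,dy,\qquad
\widehat f\in C_c^\infty\big((-\alpha/2,\alpha/2)\big).
\]
Given a configuration $\Xi$ with points $(u_l,w_l)$, we define
\begin{equation}
s_\alpha(\Xi)=\inf\Big\{\sum_lw_l|f(u_l)|^2:\ f\in\cB_\alpha,\ f(0)=1\Big\},
\label{eq:s}
\end{equation}
with $s_0=\infty$. Now let $\mu$ be a law on $(0,\infty)$ with finite mean. Let
$\Xi$ be the Poisson process with intensity $du\,\mu(dw)$, and let $w$ be an
independent variable with law $\mu$. For $0\le\alpha\le1$ we set
\begin{equation}
\la_\alpha=\frac{w}{w+s_\alpha(\Xi)},\qquad
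R_\mu(\alpha)=\EE\big[w(1-\la_\alpha)\big].
\label{eq:R}
\end{equation}
We prove in Lemma \ref{lem:dim} that
\begin{equation}
\EE\,\la_\alpha=\alpha,\qquad \EE\,s_\alpha\le\frac{\EE\,w}{\alpha},\qquad
s_\alpha>0\ \mbox{ almost surely if }\alpha<1 .
\label{eq:facts}
\end{equation}
In particular, $0<\la_\alpha<1$ almost surely when $0<\alpha<1$.

\subsection{The limit of the saturation value}
\label{sect:main}

\begin{theorem}
\label{thm:main}
Assume (A1) and (A2), and let $n=\lfloor xK\rfloor$ with $x\in(0,1)$. The
following limits hold in probability as $D\to\infty$. The empirical law of the
triples $(\om_j,w_j,\ell_n(j))$ converges weakly to the law of $(\om,w,\la)$,
where $\om$ has density $q$ and, given $\om$, the pair $(w,\la)$ is defined by
\eqref{eq:R} with $\mu=\nu_\om$ and $\alpha=\alpha_x(\om)$. Moreover,
\begin{equation}
\sum_{m\ge n}Q_m\to\mathcal T(x)=\frac1{\overline w}\int q(\om)\,
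R_{\nu_\om}\big(\alpha_x(\om)\big)\,d\om,
\qquad
\frac{\overline C}{K}\to\kappa=\int_0^1\mathcal T(x)\,dx .
\label{eq:kappa}
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:poisson}, every subsequence has a further subsequence
along which the hypotheses of Theorem \ref{thm:local} hold almost surely. That
theorem gives the first statement. Since $W/K\to\overline w$, the weights are
uniformly integrable under their empirical laws, so we can pass to the limit in
the first formula in \eqref{eq:Cbar}. By the second formula, $\overline C/K$
differs by $1/K$ from the integral of $\sum_{m\ge\lfloor xK\rfloor}Q_m$ over
$x\in(0,1)$. We conclude by bounded convergence.
\end{proof}

%=====================================================================
\section{Level statistics, localization and the saturation value}
\label{sect:cons}

We now compare Theorem \ref{thm:main} with the two conjectures. Section
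\ref{sect:loc} concerns Krylov localization, and section \ref{sect:half} the value
$K/2$.

\subsection{Independence of the level statistics}
\label{sect:loc}
The limits in Theorem \ref{thm:main} are built from $\rho$, $F$ and $\nu$ alone.
Therefore, if the levels of a GOE or GUE Hamiltonian are replaced by independent
ones with the semicircle density, and the eigenvectors are kept, the limits of the
late time profile and of $\overline C/K$ do not change. The theorem also excludes
localization of a positive fraction of the eigenvectors on $o(K)$ consecutive
sites, for any of the level statistics allowed by (A1).

\begin{corollary}
For every $\delta\in(0,1)$ there is $\eta>0$ with the following property. With
probability tending to one, all but $\delta K$ of the eigenvectors of the chain
have mass at least $\eta$ on the first $\lfloor\delta K/4\rfloor$ sites, and mass
at least $\eta$ beyond the first $\lfloor\delta K/2\rfloor$ sites.
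\end{corollary}

\begin{proof}
At $x=\delta/4$ the limit variable $\la$ is almost surely positive, by
\eqref{eq:facts} and the positivity of $\alpha_x$. At $x=\delta/2$ we have $\la=1$
only if $\alpha_x(\om)=1$, and by \eqref{eq:alpha} this has probability at most
$\delta/2$. For small $\eta$, the closed events $\{\la\le\eta\}$ at the first
position and $\{\la\ge1-\eta\}$ at the second have probabilities that add up to
less than $\delta$. The claim follows from the weak convergence.
\end{proof}

\subsection{Dependence on the matrix elements}
\label{sect:half}
Let $F=1$, so that $\nu_\om=\nu$ and $\overline w=1$. We fix $\rho$, write
$\kappa(\nu)$ for the limit in \eqref{eq:kappa}, and let
$\kappa_\beta=\kappa(\nu^{(\beta)})$. For the semicircle density, $\kappa_1$ and
$\kappa_2$ are the limits for the GOE and the GUE, with any observable satisfying
\eqref{eq:obs}.

\begin{theorem}
\label{thm:half}
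For every density of states $\rho$ we have the following.
\begin{enumerate}
\item $\kappa(\nu)\le1/2$, with equality if and only if $\nu$ is the point mass
at $1$.
\item $\kappa(\nu)\to0$ along any sequence of laws with mean one that converges
weakly to the point mass at $0$.
\item $\kappa_2\ge1/3$, and for $\beta=1,2$,
\[
\kappa_\beta\le\int_0^1\!\!\int
\frac{2(1-\alpha_x)}{1+\sqrt{1+8\alpha_x(1-\alpha_x)/\beta}}\;q(\om)\,d\om\,dx .
\]
\item $\kappa_1<\kappa_2<1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By \eqref{eq:facts},
\begin{equation}
R_\nu(\alpha)=1-\alpha-\operatorname{Cov}(w,\la_\alpha).
\label{eq:cov}
\end{equation}
The term $1-\alpha$ contributes $\int_0^1(1-x)\,dx=1/2$ to $\kappa$. The
covariance vanishes if $\alpha\in\{0,1\}$ or if $w$ is constant. Otherwise it is
positive, because $s_\alpha\in(0,\infty)$ is independent of $w$, and
$w/(w+s_\alpha)$ is strictly increasing in $w$. The set $\{0<\alpha_x<1\}$ has
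$q$-measure at least $1-x$, and the claim follows.

2. The function $w(1-\la_\alpha)=ws_\alpha/(w+s_\alpha)$ is concave and increasing
in $s_\alpha$. Jensen's inequality and \eqref{eq:facts} give
$R_\nu(\alpha)\le\EE[w/(1+\alpha w)]$, which tends to zero for every $\alpha>0$.
Since $R_\nu\le1$ and $\alpha_x>0$, dominated convergence applies.

3. Integration by parts gives $\EE[(w-1)h(w)]=(2/\beta)\EE[wh'(w)]$ for the law
$\nu^{(\beta)}$. We take $h(w)=w/(w+s_\alpha)$ in this identity, and
\eqref{eq:cov} becomes
\[
R=1-\alpha-\frac2\beta\,\EE\big[\la_\alpha(1-\la_\alpha)\big],
\qquad R=R_{\nu^{(\beta)}}(\alpha).
\]
The expectation is at most $\alpha(1-\alpha)$. For $\beta=2$ we get
$R\ge(1-\alpha)^2$, and then $\kappa_2\ge\int_0^1(1-x)^2dx$ by Jensen's
inequality. In the other direction, we have
$w(1-\la_\alpha)=[\la_\alpha(1-\la_\alpha)]^{1/2}(ws_\alpha)^{1/2}$. The
Cauchy--Schwarz inequality and \eqref{eq:facts} give
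$\alpha R^2\le\EE[\la_\alpha(1-\la_\alpha)]$. Hence
$R+(2\alpha/\beta)R^2\le1-\alpha$, and the bound follows by solving for $R$.

4. In view of statement 1, it remains to prove $\kappa_1<\kappa_2$. We use an
auxiliary model with $K$ independent frequencies of density $q$, and independent
weights $w_j$ of law $\nu^{(2)}$. Let $z_j=2\cos^2\theta_j$, with independent
uniform angles $\theta_j$. Then $z_j\le2$, the mean of $z_j$ is $1$, its variance
is $1/2$, and $w_jz_j$ has law $\nu^{(1)}$. Proposition \ref{prop:poisson} holds
for both sets of weights, with step 1 replaced by the Poisson limit of the
multinomial law. So Theorem \ref{thm:local} applies to both.

Let $\Pi$ be the orthogonal projection on the polynomials of degree less than $n$,
for the norm $\|\cdot\|_w$. Let $\ep=(\ep_j)$ be a vector of independent uniform
signs. Then
\[
\mathcal R(w):=\sum_jw_j[1-\ell_n(j)]=\EE_\ep\min_{\deg P<n}\|\ep-P\|_w^2 .
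\]
Set $r=\ep-\Pi\ep$ and $p=\Pi(zr)=\Pi((z-1)r)$, with products taken entry by
entry. For the weights $wz$ we try the polynomial $\Pi\ep+p/2$. Since $z_j\le2$,
\[
\|r-p/2\|_{wz}^2\le\|r\|_{wz}^2-\langle zr,p\rangle_w+\tfrac12\|p\|_w^2
=\|r\|_{wz}^2-\tfrac12\|p\|_w^2 .
\]
The average over $z$ of $\|r\|_{wz}^2$ is $\|r\|_w^2$, and that of $\|p\|_w^2$ is
$\frac12\sum_jw_jr_j^2\,\ell_n(j)$. The coefficient of $\ep_j$ in $r_j$ is
$1-\ell_n(j)$, so $\EE_\ep r_j^2\ge[1-\ell_n(j)]^2$. Therefore
\[
\EE_z\mathcal R(wz)\le\mathcal R(w)-\frac14\sum_jw_j\,\ell_n(j)\,[1-\ell_n(j)]^2 .
\]
We divide by $K$, take expectations and let $K\to\infty$. Every term is dominated
by an empirical mean of the weights, which is bounded in $L^2$. After integration
over $x$ we obtain
\[
\kappa_2-\kappa_1\ge\frac14\int_0^1\!\!\int
\EE\big[w\,\la_{\alpha_x(\om)}(1-\la_{\alpha_x(\om)})^2\big]\,q(\om)\,d\om\,dx>0 .
\qedhere
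\]
\end{proof}

The order predicted by Krylov localization can thus be reversed. Independent
levels with Haar unitary eigenvectors give a strictly higher saturation value than
the GOE. By statement 2, GUE levels with broadly distributed matrix elements give
an arbitrarily small fraction of $K$.

%=====================================================================
\section{Local approximation theorem}
\label{sect:local}

This section proves the result on orthogonal polynomials used in Theorem
\ref{thm:main}. It is deterministic, and does not require that the nodes be
differences of levels. For each $K$ we are given distinct nodes
$\om_1,\ldots,\om_K$ in a fixed bounded interval, and weights $w_j>0$ with sum
$W=O(K)$. We define $\ell_n(j)$ by \eqref{eq:ell} and $\sP_K$ by \eqref{eq:PK}.
The law $\sP$ is defined as in section \ref{sect:poisson}, from a bounded
probability density $q$ and a measurable family of laws $\nu_\om$ on $(0,\infty)$
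with finite means.

\begin{theorem}
\label{thm:local}
Suppose that $\sP_K\to\sP$ weakly, and let $n=\lfloor xK\rfloor$ with
$x\in(0,1)$. Then the empirical law of $(\om_j,w_j,\Xi_j,\ell_n(j))$ converges
weakly to the law under $\sP$ of $(\om,w,\Xi,\la)$, where
\[
\la=\frac{w}{w+s_{\sigma_x(\om)}(\Xi)} .
\]
\end{theorem}

Note that dilation of the variable $u$ by $q(\om)$ brings $\Xi$ to unit intensity,
and changes the bandwidth $\sigma_x(\om)$ to $\alpha_x(\om)$. Thus, given $\om$,
the pair $(w,\la)$ is distributed as in Theorem \ref{thm:main}.

\begin{proof}
Let $n'=xK+o(K)$ be the degree given by Lemma \ref{lem:interp}. By
\eqref{eq:trace}, we have $\sum_j|\ell_n(j)-\ell_{n'}(j)|=|n-n'|=o(K)$, so we may
replace $n$ by $n'$. The empirical laws $\sQ_K$ of the quadruples are tight. Let
$\sQ$ be a limit point, and denote its last coordinate by $\ell$. The first three
coordinates have law $\sP$. The mean of $\ell$ is $x$ by \eqref{eq:trace}, and the
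mean of $\la$ is $x$ by Lemma \ref{lem:dim} and \eqref{eq:alpha}. It is therefore
enough to prove that
\begin{equation}
\ell\ge\la\qquad\sQ\mbox{-almost surely.}
\label{eq:ineq}
\end{equation}

Let $V$ and $a$ be as in Lemma \ref{lem:interp}, and let $f\in\cB_a$ satisfy
$f(0)=1$. We write $A(\Xi)=\sum_lw_l|f(u_l)|^2$. For a node $\om_j\in V$ we apply
the lemma with $\om_0=\om_j$. The function $G$ in the lemma satisfies
$G(\om_j)=1$ and $\|G\|_w^2\le w_j+A(\Xi_j)$. The polynomial $P$ satisfies
$\|P-G\|_w\le\ep_K$, where $\ep_K=\sqrt W\|\widehat f\|_1e^{-cK}\to0$. Inserting
$P$ in \eqref{eq:ell}, we find
\begin{equation}
\sqrt{w_j}\le\big\{\ell_{n'}(j)\,[w_j+A(\Xi_j)]\big\}^{1/2}+2\ep_K,
\qquad\om_j\in V.
\label{eq:finite}
\end{equation}

To pass to the limit we must control the distant points in $A(\Xi_j)$. Let $A_L$
be the sum $A$ with a continuous, compactly supported cutoff that takes values in
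$[0,1]$ and equals one for $|u|\le L$. Fix $\eta>0$. Call a node sparse if at most
$N$ nodes lie within distance $1/K$ of it. By tightness we can choose $N$ so that
at most $\eta K$ nodes are not sparse. An interval of length $1/K$ contains at
most $N$ sparse nodes, and $|f(u)|^2=O(u^{-2})$. Exchanging the order of summation,
we get
\[
\sum_{j\ {\rm sparse}}(A-A_L)(\Xi_j)\le C_f\,\frac{NW}{L}.
\]
For large $L$, it follows that $(A-A_L)(\Xi_j)\le\eta$ for all but $2\eta K$
nodes. By \eqref{eq:finite}, the open set
\[
\Big\{\om\in V,\ \ \sqrt w>\big\{\ell\,[w+A_L(\Xi)+\eta]\big\}^{1/2}+\eta\Big\}
\]
has $\sQ_K$-measure at most $2\eta$ for large $K$, so its $\sQ$-measure is at
most $2\eta$. Using $A_L\le A$ and letting $\eta\to0$, we obtain
\begin{equation}
\ell\ge\frac{w}{w+A(\Xi)}\qquad\sQ\mbox{-almost surely on }\{\om\in V\}.
\label{eq:onef}
\end{equation}

For each rational $a>0$, countably many of the intervals $V$ cover almost all of
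the set $\{\sigma_x>a\}$. Since $\sum_lw_l(1+|u_l|)^{-2}$ is almost surely finite,
the infimum defining $s_a$ can be taken over a fixed countable set of functions,
dense for the norm $\sup_u(1+|u|)|f(u)|$. Finally, $\cB_{\sigma_x(\om)}$ is the
union of the spaces $\cB_a$ with rational $a<\sigma_x(\om)$. Thus
\eqref{eq:ineq} follows from countably many instances of \eqref{eq:onef}.
\end{proof}

It remains to prove three lemmas. The first collects the variational conditions
for \eqref{eq:energy}, which go back to \cite{Rakhmanov,DS}, and the growth
estimate that we draw from them. We write $\sigma=\sigma_x$.

\begin{lemma}
\label{lem:var}
The minimizer of \eqref{eq:energy} is the only admissible density $\sigma$ for
which, with some constant $c_0$, the continuous function
\[
g(\zeta)=\int\log|\zeta-\om|\,\sigma(\om)\,d\om-c_0
\]
is non-negative in $\CC$ and vanishes on $\Sigma=\supp(q-\sigma)$. It is positive
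almost everywhere on $\{q>0\}$. At every Lebesgue point $\om_\star$ of $\sigma$,
and for every $b>0$,
\begin{equation}
\liminf_{h\searrow0}\ \min_{|y|\le bh}\frac{g(\om_\star+y\pm ih)}{h}
\ge\pi\sigma(\om_\star).
\label{eq:growth}
\end{equation}
\end{lemma}

\begin{proof}
We can move a small mass from a neighborhood of any point of $\supp\sigma$ to a
neighborhood of any point of $\Sigma$. The first variation of the energy gives
$\max_\Sigma g\le\min_{\supp\sigma}g$, and we choose $c_0$ so that the left side
is zero. The function $g$ is harmonic off $\supp\sigma$ and tends to $+\infty$ at
infinity. By the minimum principle $g\ge0$ in $\CC$, and so $g=0$ on $\Sigma$.
Conversely, these conditions imply that
$\int g\,(\tilde\sigma-\sigma)\le\int g\,(q-\sigma)=0$ for all admissible
$\tilde\sigma$. Then $\sigma$ is the minimizer by convexity.

For $v>0$, the derivative $\partial_vg(\om+iv)$ is $\pi$ times the Poisson
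integral of $\sigma$. It is non-negative, and by Fatou's theorem it tends to
$\pi\sigma(\om_\star)$ as $\om+iv\to\om_\star$ within any cone. Since $g\ge0$, we
have $g(\om+ih)\ge\int_{\eta h}^h\partial_vg(\om+iv)\,dv$ for $\eta\in(0,1)$. We
obtain \eqref{eq:growth} by letting $h\to0$ and then $\eta\to0$, and using
$g(\bar\zeta)=g(\zeta)$.

Off $\Sigma$ we have $\sigma=q$. At a Lebesgue point $\om_\star\in\Sigma$ we have
$g(\om_\star+iv)=\pi\sigma(\om_\star)v+o(v)$. Harnack's inequality in the upper
half plane gives $g(\om_\star+iv)\ge v\,g(\om_\star+i)>0$ for $v\le1$. Hence
$\sigma(\om_\star)>0$.
\end{proof}

The second lemma constructs the polynomials. It uses only the weak convergence of
the empirical law of the nodes to $q$, and needs no separation between them.

\begin{lemma}
\label{lem:interp}
There are integers $n'=xK+o(K)$ with the following property. Let $\om_\star$ be a
Lebesgue point of $\sigma$, and let $0<a<\sigma(\om_\star)$. Then there are an
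open interval $V\ni\om_\star$ and constants $M,c>0$ such that, for all large $K$,
all $\om_0\in V$ and all $f\in\cB_a$, some polynomial $P$ of degree less than $n'$
satisfies
\[
\max_j|P(\om_j)-G(\om_j)|\le\|\widehat f\|_1\,e^{-cK},
\qquad G(\zeta)=f\big(K(\zeta-\om_0)\big)\,e^{-MK(\zeta-\om_0)^2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We select some of the nodes and call them holes. Partition the line
into intervals $\Delta$ of length $\eta$. In each of them select
$\lfloor K\int_\Delta(q-\sigma)\rfloor$ nodes, or all the nodes if there are
fewer. If $\eta\to0$ slowly enough as $K\to\infty$, the counting measure of the
holes, divided by $K$, converges to $q-\sigma$. All the holes are within distance
$o(1)$ of $\Sigma$. Let $n'=xK+o(K)$ be the number of the other nodes, and let $S$
be $e^{-c_0K}$ times the monic polynomial with these nodes as zeros. The counting
measure of the zeros, divided by $K$, converges to $\sigma$. This has three
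consequences:
\begin{enumerate}
\item[(a)] $K^{-1}\log|S|\to g$ uniformly on compact subsets of
$\CC\setminus\RR$.
\item[(b)] $K^{-1}\log|S|\to g$ in $L^1_{\rm loc}(\RR)$, because
$\om\mapsto\log|\cdot-\om|$ is continuous with values in $L^1_{\rm loc}(\RR)$.
\item[(c)] $\max_j|S(\om_j)|\le e^{o(K)}$. Indeed, replacing $\log|\cdot|$ by
$\log\max(|\cdot|,\delta)$ and letting $\delta\to0$, we see that
$K^{-1}\log|S|\le g+o(1)$ uniformly on compact sets. At the holes $g=o(1)$, and at
the other nodes $S=0$.
\end{enumerate}

\emph{Step 2.} We choose a contour. Let
\[
\gamma=\frac\pi3\,[\sigma(\om_\star)-a],\qquad b=\Big(2+\frac{\pi a}{\gamma}\Big)^{1/2}.
\]
By \eqref{eq:growth}, we can fix $h>0$ such that
\begin{equation}
g(\om_\star+y\pm ih)\ge(\pi a+2\gamma)h,\qquad|y|\le3bh .
\label{eq:top}
\end{equation}
We take $M=\gamma/h$ and $V=(\om_\star-bh,\om_\star+bh)$. Call a real point good
if $|S|\ge e^{-\gamma hK/4}$ there, and its distance to every node is at least
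$K^{-2}$. By (b) and $g\ge0$, the points of $[\om_\star-3bh,\om_\star+3bh]$ that
are not good form a set of measure $o(1)$. So for large $K$ and every
$\om_0\in V$, there are good points $\om_0-y_-$ and $\om_0+y_+$ with
$y_\pm\in[bh,2bh]$. Let $\Gamma$ be the boundary of the rectangle with vertical
sides through these two points and horizontal sides on
$\operatorname{Im}\zeta=\pm h$.

We normalize $\|\widehat f\|_1=1$. For $\zeta=\om_0+y+iv$ we have
\begin{equation}
K^{-1}\log|G(\zeta)|\le\pi a|v|+M(v^2-y^2).
\label{eq:G}
\end{equation}
On the horizontal sides this is at most $(\pi a+\gamma)h$, and we bound $|S|$ from
below by (a) and \eqref{eq:top}. On the vertical sides it is at most
$\pi ah+\gamma h(1-b^2)=-\gamma h$. There
$|S(\zeta)|\ge|S(\operatorname{Re}\zeta)|\ge e^{-\gamma hK/4}$, because the zeros
of $S$ are real. In both cases we obtain, for large $K$,
\begin{equation}
|G(\zeta)/S(\zeta)|\le e^{-3\gamma hK/4},\qquad\zeta\in\Gamma .
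\label{eq:ratio}
\end{equation}

\emph{Step 3.} We define $P$ by Hermite's interpolation formula
\[
P(\om)=\frac1{2\pi i}\oint_\Gamma\frac{S(\zeta)-S(\om)}{\zeta-\om}\,
\frac{G(\zeta)}{S(\zeta)}\,d\zeta .
\]
This is a polynomial of degree less than $n'$. Cauchy's formula gives
\[
P(\om_j)=G(\om_j)\,1_{\{\om_j\ {\rm inside}\ \Gamma\}}
-\frac{S(\om_j)}{2\pi i}\oint_\Gamma\frac{G(\zeta)}{S(\zeta)}\,
\frac{d\zeta}{\zeta-\om_j}.
\]
By (c), \eqref{eq:ratio} and $|\zeta-\om_j|\ge K^{-2}$, the last term is at most
$e^{-\gamma hK/2}$ for large $K$. At the nodes outside $\Gamma$, the bound
\eqref{eq:G} gives $|G(\om_j)|\le e^{-\gamma b^2hK}$. The lemma follows with
$c=\gamma h/4$.
\end{proof}

The last lemma is the count of dimensions. It shows that sampling on the Poisson
process keeps all the $\alpha$ degrees of freedom per unit length of a
band-limited function, although the process has arbitrarily long gaps.

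\begin{lemma}
\label{lem:dim}
The relations \eqref{eq:facts} hold for every law $\mu$ on $(0,\infty)$ with
finite mean, and all $\alpha\in[0,1]$.
\end{lemma}

\begin{proof}
The case $\alpha=0$ is trivial, and $\alpha=1$ follows from $\alpha<1$ by
monotonicity. So let $0<\alpha<1$. The closure of $\cB_\alpha$ in $L^2(\RR)$ is
the Paley--Wiener space $\mathcal H$. Its reproducing kernels $k_u$ satisfy
$\|k_u\|^2=\alpha$.

Let $(u_l,w_l)$ be the points of $\Xi$. Almost surely, the map
$f\mapsto(\sqrt{w_l}f(u_l))_l$ takes $\cB_\alpha$ to square summable sequences.
Since point evaluations are continuous on $\mathcal H$, this map is closable, and
its closure $T$ acts by the same formula. We claim that $T$ is almost surely
injective. A non-zero $f\in\mathcal H$ is entire, with
$|f(\zeta)|\le Ce^{\pi\alpha|\operatorname{Im}\zeta|}$. By Jensen's formula, the
number $N(r)$ of its zeros in $|\zeta|\le r$ satisfies
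$\int_1^rN(y)\,dy/y\le2\alpha r+O(\log r)$. The number of points $u_l$ in
$[-r,r]$ is $2r+o(r)$ and $\alpha<1$, so $f$ cannot vanish at all of them.

In the polar decomposition $T=U|T|$, the operator $U$ is therefore an isometry of
$\mathcal H$ onto the closure of $T\cB_\alpha$. It depends measurably on $\Xi$ and
commutes with translations of the configuration. Let $\psi_l=U^*e_l$, where $e_l$
is the $l$-th coordinate vector. Since $UU^*$ is the projection on the closure of
$T\cB_\alpha$,
\[
\|\psi_l\|^2=\sup_{f\in\cB_\alpha}\frac{w_l|f(u_l)|^2}{\sum_mw_m|f(u_m)|^2}
=\frac{w_l}{w_l+s_\alpha(\Xi_l)},
\qquad
\sum_l|\psi_l(u)|^2=\|Uk_u\|^2=\alpha .
\]
Here $\Xi_l$ consists of the other points, seen from $u_l$. We now use a mass
transport argument. By stationarity, the quantity
\[
\EE\sum_{u_l\in[i,i+1)}\int_{i'}^{i'+1}|\psi_l(u)|^2\,du,\qquad i,i'\in\mathbb Z,
\]
depends only on $i-i'$, so its sums over $i$ and over $i'$ are equal. The sum over
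$i$ is $\alpha$. The sum over $i'$ is $\EE\,\la_\alpha$, by Mecke's formula. This
proves the first relation.

For fixed $f$ we have $\EE\sum_lw_l|f(u_l)|^2=\|f\|^2\,\EE\,w$. The infimum of
$\|f\|^2$ over $f\in\cB_\alpha$ with $f(0)=1$ is $\|k_0\|^{-2}=1/\alpha$. This
proves the second relation.

For the third, let $\alpha_\star=\inf\{\alpha:s_\alpha=0\}$. Given $u'\ne0$ and
$\ep>0$, there is $f_1\in\cB_\ep$ with $f_1(0)=1$ and $f_1(u')=0$. It is bounded,
and $ff_1\in\cB_{\alpha+\ep}$ for all $f\in\cB_\alpha$. Hence, if $s_\alpha=0$,
then $s_{\alpha+\ep}=0$ after a point is added at $u'$. It follows that
$\alpha_\star$ does not change when finitely many points are added or removed. By
Kolmogorov's zero--one law it is almost surely constant. If this constant were less
than one, we would have $\EE\,\la_\alpha=1$ for some $\alpha<1$, contrary to the
first relation.
\end{proof}

%=====================================================================
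\section{Summary}
\label{sect:sum}

We analyzed the long time average of the Krylov complexity of an observable, for
random Hamiltonians of large dimension. The frequencies of the Krylov chain are
differences of energy levels, and on the scale of their spacing they do not
remember whether the levels repel. We showed that the mass of an eigenvector on a
macroscopic part of the chain is determined by the nearby frequencies and weights,
together with a filling fraction that depends only on the density of states. This
gives the limit of the saturation value. It is the same for Poisson, GOE and GUE
levels, and for Porter--Thomas matrix elements it is strictly less than half the
length of the chain.

The results hold at leading order in $K$, for a compactly supported density of
states and for fluctuations of the matrix elements that are independent of the
levels. They do not cover a specific many-body Hamiltonian, and they do not
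contradict the simulations of spin chains in \cite{RSSS2,RSSS3}. They suggest a
different explanation of them, because the matrix elements in the integrable XXZ
chain are observed to be much more broadly distributed than Gaussian ones
\cite{LeBlond}. We have characterized and bounded the constants $\kappa_\beta$,
but we do not know them in closed form.

%=====================================================================
\appendix
\section{The levels of the Gaussian ensembles}
\label{ap:levels}

We verify (A1) for the GUE and the GOE, normalized so that their norms converge to
$2$ in probability \cite{AGZ}. Let $J\subset(-2,2)$ be a compact interval
containing $0$. For $E,E'\in J$ we write $y=E\sqrt{D/2}$, $y'=E'\sqrt{D/2}$ and
$d=1+D|E-E'|$. If $\varrho_k$ is the $k$-point correlation function in the
variable $y$, then $p_k=(1+o(1))(2D)^{-k/2}\varrho_k$.

Let $\varphi_n$ be the orthonormal Hermite functions. The Plancherel--Rotach
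asymptotics \cite[Section 8.22]{Szego}, with the recurrence for $\varphi_n'$ and
the equation $\varphi_n''=-(2n+1-y^2)\varphi_n$, give
$|\varphi_n^{(i)}(y)|\le CD^{(2i-1)/4}$ for $n=D-1,D$ and $i=0,1,2$. Thus the
kernel
\[
\mathcal K(y,y')=\sqrt{\frac D2}\,
\frac{\varphi_D(y)\varphi_{D-1}(y')-\varphi_{D-1}(y)\varphi_D(y')}{y-y'}
\]
satisfies
\begin{equation}
|\mathcal K(y,y')|\le C\sqrt D/d,\qquad|\partial_{y'}\mathcal K(y,y')|\le CD/d,
\label{eq:kernel}
\end{equation}
where for $d\le2$ we use Taylor's formula. The same asymptotics give
$(2D)^{-1/2}\mathcal K(y,y)\to\rho(E)$, uniformly in $J$. For the GUE we have
$\varrho_k=\det[\mathcal K(y_a,y_b)]$ \cite{Mehta}. Expanding the determinant, we
obtain (A1).

For the GOE with even $D$, we use the formula in \cite{Mehta,TW}. Let
\[
\mathcal S(y,y')=\mathcal K(y,y')+\sqrt{\frac D2}\,\varphi_{D-1}(y)\int_0^{y'}\varphi_D .
\]
Then $\varrho_k$ is the Pfaffian of an antisymmetric matrix made of $2\times2$
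blocks, one for each pair of points $y,y'$. Up to signs, the off-diagonal entries
of a block are $\mathcal S(y,y')$ and $\mathcal S(y',y)$, and its diagonal entries
are
\[
\partial_{y'}\mathcal S(y,y')\qquad\mbox{and}\qquad
\mathcal I(y,y')=\int_{y'}^y\mathcal S(y'',y')\,dy''-\tfrac12\operatorname{sgn}(y-y').
\]
The differential equation for $\varphi_D$ and an integration by parts give
$\int_0^{y'}\varphi_D=O(D^{-3/4})$. Hence $\mathcal S-\mathcal K=O(D^{-1/2})$ and
$\partial_{y'}(\mathcal S-\mathcal K)=O(1)$. Since $d=O(D)$, the kernel
$\mathcal S$ satisfies \eqref{eq:kernel} as well, and so $\mathcal I=O(\log D)$.

Each term of the Pfaffian has as many factors $\partial_{y'}\mathcal S$ as factors
$\mathcal I$, so it is $O(D^{k/2}\log^kD)$. Each term other than
$\prod_a\mathcal S(y_a,y_a)$ has a factor $\mathcal S$ or
$\partial_{y'}\mathcal S$ at two different points. This gains a factor $D^{-1/2}$
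when the levels are at least $D^{-1/2}$ apart, and (A1) follows.

\section{The matrix elements in a Haar basis}
\label{ap:elements}

Let $v_1,\ldots,v_D$ be the columns of the Haar matrix, let $\cO$ satisfy
\eqref{eq:obs}, and let $\xi_{ab}=D|\langle v_a,\cO v_b\rangle|^2$. This array is
independent of the levels, and its law is invariant under permutations. All the
matrix elements are almost surely non-zero, because $\cO$ is not a multiple of the
identity. Since $\tr\cO=0$, the fourth moments of a uniform unit vector give
$\EE|\cO_{aa}|^2\le2\tr\cO^2/D^2=2/D$. This is the required condition on the
diagonal. Together with $\sum_{a,b}|\cO_{ab}|^2=D$, it implies that
$\EE\,\xi_{12}\to1$.

We realize $v_1,\ldots,v_{2k}$ by Gram--Schmidt orthonormalization of independent
standard Gaussian vectors $g_1,\ldots,g_{2k}$, real for $\beta=1$ and complex for
$\beta=2$. Then $\sqrt D\,v_a-g_a$ is a linear combination of $g_1,\ldots,g_a$
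with coefficients of order $D^{-1/2}$ in probability. All the products
$\langle g_a,\cO g_b\rangle$ are of order $\sqrt D$, including those with $a=b$,
because $\tr\cO=0$. Therefore
\[
\sqrt D\,\langle v_a,\cO v_b\rangle-D^{-1/2}\langle g_a,\cO g_b\rangle\to0
\]
in probability. For $a\ne b$, the second term is conditionally Gaussian given
$g_b$, with variance $\|\cO g_b\|^2/D$. This variance tends to one in probability,
because $\tr\cO^4=O(D)$. The terms belonging to disjoint pairs $(a,b)$ are
independent. Hence $(\xi_{12},\ldots,\xi_{2k-1,2k})$ converges in distribution to
$(\nu^{(\beta)})^{\otimes k}$, which proves (A2).

\end{document}
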